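# A short proof of the volume bounds for the Wills functional

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alonso-Gutiérrez, Hernández Cifre and Yepes Nicolás bounded the Wills functional of a convex body in terms of its volume and its largest Gaussian measure under translation. Their upper bound rests on a functional Rogers–Shephard inequality. We prove it using only $e^t\ge 1+t$ and Fubini's theorem, and improve the constant from $8^{n/2}$ to $2^n$. The proof of the full two-sided theorem is self-contained. We also shorten several of their other proofs.

## 1. The theorem and what is new

A convex body is a non-empty compact convex set $K\subset\mathbb R^n$. Its Wills functional $W(K)$ is the sum of its intrinsic volumes. As in [1], we work with Hadwiger's equivalent definition [5],
$$W(K)=\int_{\mathbb R^n}e^{-\pi d(x,K)^2}\,dx,$$
which makes sense for every non-empty compact set. Put
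$$g(x)=e^{-\pi|x|^2},\qquad \mu(A)=\int_A g,\qquad m(K)=\sup_{z\in\mathbb R^n}\mu(K+z).$$
Then $\mu$ is a probability measure, and $m(K)=\sup_y\gamma_n(y+\sqrt{2\pi}K)$, where $\gamma_n$ is the standard Gaussian measure.

The introduction of [1] states eight theorems. We take the leading one as its main theorem and treat the others in Section 4.

**Theorem A** ([1, Theorem 1.1]). *For every convex body $K\subset\mathbb R^n$ with non-empty interior,*
$$\bigl(8^{n/2}\operatorname{vol}K\bigr)^{1/2}\le W(K)\le \frac{8^{n/2}\operatorname{vol}K}{m(K)}.$$

**What was known.** In [1] the lower bound follows from the Prékopa–Leindler inequality. For the upper bound, the integrand is written as an Asplund product of log-concave functions. The authors then apply the functional Rogers–Shephard inequality of Artstein-Avidan, Einhorn, Florentin and Ostrover [3]. A second functional Rogers–Shephard inequality, from [2], lowers the constant to $\min\{\binom{2n}{n},8^{n/2}\}$ [1, Theorem 3.2]. I know of no other proof and no better constant in the literature.

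**What is new.** We obtain the upper bound from the following elementary inequality, which does not need convexity.

**Theorem 1.** *For all non-empty compact sets $K,L\subset\mathbb R^n$,*
$$m(K)\,W(L)\le \operatorname{vol}(K+L).\tag{1}$$
*In particular, for a convex body $K$ with non-empty interior,*
$$W(K)\le \frac{2^n\operatorname{vol}K}{m(K)}.\tag{2}$$

The constant $2^n$ is strictly smaller than $\min\{\binom{2n}{n},8^{n/2}\}$ for every $n\ge2$. The proof uses no Asplund products, no theory of log-concave functions, and no Rogers–Shephard or Brunn–Minkowski inequality.

For the lower bound I claim no new idea. We specialize the usual induction behind Prékopa–Leindler, so that nothing has to be quoted. Section 2 is thus the entire proof of Theorem A, and Sections 3 and 4 are complements.

## 2. Proof of Theorems 1 and A

### The upper bound

We may assume $\operatorname{vol}K>0$, since otherwise $m(K)=0$. The function
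$$z\mapsto\mu(K+z)=\int_K g(y+z)\,dy$$
is smooth, positive and vanishes at infinity, so it attains its maximum. Translate $K$ so that the maximum is at $z=0$. Then $\mu(K)=m(K)$, and the vanishing of the gradient says that $\int_K y\,g(y)\,dy=0$. Since $e^t\ge1+t$, for every $v\in\mathbb R^n$ we have
$$\mu(K+v)=g(v)\int_K e^{-2\pi\langle v,y\rangle}g(y)\,dy\ \ge\ g(v)\,m(K).\tag{3}$$

Given $x\in\mathbb R^n$, let $p$ be a point of $L$ nearest to $x$. By (3),
$$\int_{K+L}g(y-x)\,dy\ \ge\ \int_{K+p}g(y-x)\,dy=\mu(K+p-x)\ \ge\ e^{-\pi d(x,L)^2}\,m(K).$$
Integrate over $x$. Since $\int g=1$, the left side gives $\operatorname{vol}(K+L)$, and the right side gives $W(L)\,m(K)$. This is (1).

If $K$ is convex, then $K+K=2K$. Taking $L=K$ gives (2), and hence the upper bound in Theorem A. ∎

### The lower bound

We prove the following claim by induction on $n$.

*If $f,h\ge0$ are Borel functions on $\mathbb R^n$, $h$ is bounded with bounded support, and $f(x+y)\ge h(x)g(y)$ for all $x,y$, then $\int f\ge 8^{n/4}\|h\|_2$.*

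The lower bound in Theorem A is the case $f=e^{-\pi d(\cdot,K)^2}$, $h=\mathbf 1_K$.

Let $n=1$. The case $h\equiv0$ is trivial, so divide $f$ and $h$ by a constant to make $\sup h=1$. For $0<t<1$, the set $A=\{h^2>t\}$ is non-empty and bounded, and $\{g^2>t\}$ is an interval $(-r,r)$. The set $\{f>t\}$ contains $A+(-r,r)$. It therefore contains the three disjoint sets
$$(\inf A-r,\ \inf A),\qquad A,\qquad(\sup A,\ \sup A+r),$$
and has measure at least $\operatorname{vol}A+2r$. Integrating over $t$ gives
$$\int f\ge\int h^2+\int g^2=\|h\|_2^2+2^{-1/2}\ge 8^{1/4}\|h\|_2 .$$

Let $n>1$, and fix $s,t\in\mathbb R$. The claim in dimension $n-1$, applied to $e^{\pi t^2}f(s+t,\cdot)$ and $h(s,\cdot)$, gives
$$\int_{\mathbb R^{n-1}}f(s+t,\cdot)\ \ge\ 8^{(n-1)/4}\|h(s,\cdot)\|_2\;e^{-\pi t^2}.$$
This is the one-dimensional hypothesis for the functions $s\mapsto\int f(s,\cdot)$ and $s\mapsto8^{(n-1)/4}\|h(s,\cdot)\|_2$. The case $n=1$ and Fubini's theorem finish the proof. ∎

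**Remarks.**

1. For symmetric $K$, (3) is the classical Gaussian shift inequality. It is used in packing arguments for the dual Sudakov inequality [7, §3.3] and by Kuelbs and Li [6]. Here the maximizing translation replaces symmetry, and integration over $x$ replaces packing.

2. The constant $1$ in (1) is optimal: take $L$ to be a point and $K$ a small ball.

3. I do not claim that $2^n$ is optimal in (2), but an exponential factor is necessary. For $K=[-\frac12,\frac12]^n$ we have $\operatorname{vol}K=1$ and $W(K)=2^n$. Jensen's inequality gives $m(K)\ge e^{-\pi n/12}$. So the constant is at least $(2e^{-\pi/12})^n>1.53^n$.

## 3. The generalized Wills functional

Theorem 3.2 of [1] extends the upper bound by replacing $g$ with $\varphi(x)=e^{-u(|x|_E)}$. Here $u$ is convex and strictly increasing, and $|\cdot|_E$ is the gauge of a convex body with $0$ in its interior. This extension also needs no functional Rogers–Shephard inequality.

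Here and in Section 4 we use two classical facts.

* **Chebyshev's inequality.** If $a,b\ge0$ are non-increasing on $(0,1)$, then $\int_0^1a\int_0^1b\le\int_0^1ab$.
* **The Rogers–Shephard inequalities for sets** [10]. For bounded convex sets $A,A'\subset\mathbb R^n$, a point $z$, and a $k$-dimensional subspace $H$ with orthogonal projection $P_H$,
$$\operatorname{vol}(A+A')\operatorname{vol}\bigl((z-A)\cap A'\bigr)\le\binom{2n}{n}\operatorname{vol}A\operatorname{vol}A',\tag{4}$$
$$\operatorname{vol}_k(P_HA)\operatorname{vol}_{n-k}(A\cap H^\perp)\le\binom nk\operatorname{vol}A.\tag{5}$$

**Proposition 2.** *Let $\varphi\not\equiv0$ be a bounded log-concave function vanishing at infinity, and let $K$ be a convex body. Put $\varphi_K(x)=\sup_{p\in K}\varphi(x-p)$. For every $z$,*
$$\int\varphi_K\cdot\int_{z-K}\varphi\ \le\ \min\Bigl\{4^n\!\int\varphi^2,\ \binom{2n}{n}\sup\varphi\int\varphi\Bigr\}\operatorname{vol}K.$$

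For $\varphi=e^{-u(|\cdot|_E)}$ this is the general bound of [1, Theorem 3.2]. In the notation used there, $\int\varphi_K=\mathcal W_u(K;E)$, $\int\varphi=\mathfrak m_n^u\operatorname{vol}E$ and $\int\varphi^2=\mathfrak m_n^{2u}\operatorname{vol}E$.

*Proof.* For the first bound we pass to midpoints, as in the theory of difference functions [3, 4]. For $p\in K$, log-concavity and the inclusion $(p+K)/2\subset K$ give
$$\varphi(x-p)\int_K\varphi(z-y)\,dy\le\int_K\varphi\Bigl(\frac{x+z}2-\frac{p+y}2\Bigr)^2dy\le2^n\int_K\varphi\Bigl(\frac{x+z}2-w\Bigr)^2dw .$$
Take the supremum over $p$ and integrate over $x$.

For the second bound, normalize $\sup\varphi=1$ and put $A_t=\{\varphi>t\}$. The left side of the proposition equals
$$\int_0^1\operatorname{vol}(K+A_t)\,dt\int_0^1\operatorname{vol}\bigl((z-K)\cap A_t\bigr)\,dt .$$
By Chebyshev's inequality and (4), this is at most
$$\binom{2n}{n}\operatorname{vol}K\int_0^1\operatorname{vol}A_t\,dt=\binom{2n}{n}\operatorname{vol}K\int\varphi.\qquad∎$$

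## 4. The other theorems in the introduction of [1]

Let $K,L$ be convex bodies, $B$ the Euclidean unit ball, and $0<\lambda<1$. Put $M=(1-\lambda)K+\lambda L$.

The integral definition shows that $W$ is monotone, invariant under isometries and multiplicative on orthogonal products. In particular, it does not depend on the ambient dimension. A change of variables gives $W(sK)\le s^nW(K)$ for $s\ge1$. Integrating over level sets gives
$$W(K)=\int_0^1\operatorname{vol}K_t\,dt,\qquad\text{where } K_t=K+\sqrt{\pi^{-1}\log(1/t)}\;B.\tag{6}$$

### 4.1 Sections and projections (Theorem 1.7 of [1], strengthened)

*If $\dim H=k$ and $S=K\cap H^\perp\neq\emptyset$, then*
$$W(P_HK)\,W(S)\le\min\Bigl\{W(2K),\ \binom nkW(K)\Bigr\}.\tag{7}$$
In [1] the first term is $2^{n/2}W(\sqrt2K)$, which is at least $W(2K)$.

*Proof.* Fix $x\in H$. Choose $p+q\in K$, with $p\in H$ and $q\in H^\perp$, such that $|x-p|=d(x,P_HK)$. Since $p+q+S\subset2K$, for all $y\in H^\perp$ we have
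$$d(x+y,2K)^2\le d(x,P_HK)^2+d(y-q,S)^2 .$$
Multiply by $-\pi$, exponentiate, and integrate over $y$ and then over $x$. This gives the first bound.

For the second, (6) applied in $H$ and in $H^\perp$ gives
$$W(P_HK)W(S)\le\int_0^1\operatorname{vol}_k(P_HK_t)\,dt\int_0^1\operatorname{vol}_{n-k}(K_t\cap H^\perp)\,dt .$$
Now apply Chebyshev's inequality, (5) and (6). ∎

### 4.2 Differences (Theorem 1.8 of [1], strengthened)

*If $K\cap L\ne\emptyset$, then*
$$W(K\cap L)\,W\Bigl(\frac{K-L}2\Bigr)\le W(\sqrt2K)\,W(\sqrt2L)\le2^nW(K)W(L).$$
*In particular, $W(K-K)\le2^nW(2K)$.*

*Proof.* Apply the first bound in (7) to $(K\times L)/\sqrt2\subset\mathbb R^{2n}$ and $H=\{(x,-x):x\in\mathbb R^n\}$. The projection is isometric to $(K-L)/2$, and the section is isometric to $K\cap L$. For the last assertion, take both bodies equal to $2K$. ∎

### 4.3 Brunn–Minkowski (Theorem 1.5 of [1], strengthened)

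*We have*
$$W(M)^{1/n}\ge2^{-(n-1)/n}\bigl((1-\lambda)W(K)^{1/n}+\lambda W(L)^{1/n}\bigr).$$
The constant in [1] is $(n!)^{-1/n}$, obtained from an extension of Berwald's inequality. Ours is at least as large, since $2^{n-1}\le n!$, and it always exceeds $1/2$.

*Proof.* Convex bodies satisfy $\operatorname{vol}(A+A')\ge\operatorname{vol}A+\operatorname{vol}A'$. To see this, translate them so that both contain $0$ and they lie on opposite sides of a hyperplane; then $A\cup A'\subset A+A'$. Since $M_t=(1-\lambda)K_t+\lambda L_t$, formula (6) gives
$$W(M)\ge(1-\lambda)^nW(K)+\lambda^nW(L).$$
Finish with $a^n+b^n\ge2^{1-n}(a+b)^n$ for $a,b\ge0$. ∎

### 4.4 Reverse Brunn–Minkowski (Theorem 1.6 of [1])

*There is $T\in\mathrm{SL}(n)$ such that*
$$W(K+TL)^{1/n}\le C\bigl(W(K)^{1/n}+W(L)^{1/n}\bigr),$$
*where $C$ is an absolute constant.*

Milman's theorem [9] is the same statement for volume, for bodies with non-empty interior, with an absolute constant $C_0$. Its non-symmetric case follows from the symmetric one by passing to difference bodies and using (4). The proof in [1] needs a functional extension of this theorem. With (1), the original suffices.

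*Proof.* Let $D=\sqrt{n/\pi}\,B$. Since $\int|x|^2d\mu=n/(2\pi)$, Markov's inequality gives $m(D)\ge1/2$. By the definition of $W$ and by (1), every convex body $A$ satisfies
$$e^{-n}\operatorname{vol}(A+D)\le W(A)\le2\operatorname{vol}(A+D).$$
Choose $T$ by Milman's theorem for $K+D$ and $L+D$. Since $K+TL+D\subset(K+D)+T(L+D)$, the claim follows with $C=2eC_0$. ∎

### 4.5 Theorems 1.2–1.4 of [1]

These already have short proofs. I record them for completeness and claim no novelty.

**Theorem 1.4:** $W(M)\ge W(K)^{1-\lambda}W(L)^\lambda$. As in [1], apply the Prékopa–Leindler inequality, using
$$d\bigl((1-\lambda)x+\lambda y,M\bigr)^2\le(1-\lambda)d(x,K)^2+\lambda d(y,L)^2.$$

**Theorem 1.2:** $e^{V_1(K)-\pi R^2}\le W(K)\le e^{V_1(K)}$, where $R$ is the circumradius and $V_1(K)=2\pi\int h_K\,d\mu$ is the first intrinsic volume, $h_K$ being the support function.

The upper bound is McMullen's [8], and the proof by log-concavity goes back to Vitale [12]. The function $t\mapsto\log W(tK)$ is concave on $[0,\infty)$, with value $0$ and slope $V_1(K)$ at $t=0$.

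For the lower bound, follow [1] and assume $K\subset RB$. Then $e^{-\pi d(x,K)^2}\ge g(x)e^{2\pi h_K(x)-\pi R^2}$. Integrate and use Jensen's inequality.

**Theorem 1.3:** *if $K=-K$ is in John position, then $W(K)\le W([-1,1]^n)=3^n$.* As in [1], use Ball's method [11, §§10.12–10.13]. John's theorem gives unit vectors $v_i$ and weights $c_i>0$ with $\sum c_i\,v_i\otimes v_i=I$ and $|\langle\cdot,v_i\rangle|\le1$ on $K$. Hence
$$d(x,K)^2\ge\sum_i c_i\bigl(|\langle x,v_i\rangle|-1\bigr)_+^2.$$
With $f(t)=e^{-\pi(|t|-1)_+^2}$, the geometric Brascamp–Lieb inequality gives
$$W(K)\le\int_{\mathbb R^n}\prod_if(\langle x,v_i\rangle)^{c_i}\,dx\le\Bigl(\int_{\mathbb R}f\Bigr)^{\sum c_i}=3^n .$$
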